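\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of monotonicity in half-spaces]{A short proof of monotonicity in half-spaces for $-\Delta_p u=f(u)$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farina, Montoro and Sciunzi proved that positive solutions of $-\Delta_pu=f(u)$ in a half-space, with zero boundary values and bounded gradient, are strictly increasing in the normal direction when $p>2$, $f$ is positive and locally Lipschitz, and $f(t)/t^{p-1}$ has a finite limit at zero. We give a short proof of this theorem. Two test functions show that, if the moving plane stops, then it does so at a noncritical point, and this is excluded by the classical Hopf lemma. No comparison principle in narrow domains is needed.
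\end{abstract}

\maketitle

\section{Introduction}

This note deals with the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=f(u) & \text{in }\R^N_+,\\
u>0 & \text{in }\R^N_+,\\
u=0 & \text{on }\partial\R^N_+,
\end{cases}
\end{equation}
in the half-space $\R^N_+=\{(x',y):x'\in\R^{N-1},\ y>0\}$, $N\ge2$, under the hypothesis
\begin{itemize}
\item[$(h_f)$] $f$ is locally Lipschitz on $[0,\infty)$, positive on $(0,\infty)$, and
\[
f_0:=\lim_{t\to0^+}\frac{f(t)}{t^{p-1}}\quad\text{exists in }[0,\infty).
\]
\end{itemize}
All equations are understood in the weak sense.

Monotonicity in $y$ is usually obtained by the moving plane method \cite{A,S,GNN}; for half-spaces and $p=2$ see \cite{Dan,BCN}. When $p\ne2$, the obstacle is the loss of uniform ellipticity at the critical points of $u$. In bounded domains it was overcome in \cite{DP} for $p<2$, and in \cite{DS1,DS2} for $p>2$ by means of Sobolev spaces with weight $|\nabla u|^{p-2}$. Problem \eqref{P} was then studied in \cite{DS3} for $N=2$, in \cite{FMS1} for $p<2$, and in \cite{FMS2} for $p>2$ under restrictions on $p$ or $f$. Farina, Montoro and Sciunzi finally obtained the following result \cite[Theorem 1.1]{FMS3}.

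\begin{theorem}\label{main}
Assume $p>2$ and $(h_f)$. If $u\in C^{1,\alpha}_{loc}(\overline{\R^N_+})$ solves \eqref{P} and $|\nabla u|\in L^\infty(\R^N_+)$, then
\[
\partial_y u>0\quad\text{in }\overline{\R^N_+},
\]
and $u\in C^{2,\alpha'}_{loc}(\overline{\R^N_+})$ for every $\alpha'\in(0,1)$.
\end{theorem}

The proof in \cite{FMS3} rests on a comparison principle in narrow strips. That principle requires Riesz potential bounds for negative powers of $|\nabla u|$, a weighted Poincar\'e inequality with controlled constants, a decomposition of the strip into cubes and an iteration over growing cylinders. The proof also uses a boundary Harnack inequality, a separate argument to start the plane, a localization result from \cite{FMS1} and, when $f_0>0$, a monotonicity theorem from \cite{FMS2}. Potential estimates and cube decompositions are still the basis of the recent work \cite{MMSS} on cylinders.

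We give a proof that uses none of these tools. The new ingredient is Proposition~\ref{key}: \emph{if $u$ exceeds its reflection somewhere below the moving plane, then it does so at a point where $|\nabla u|^p>\sigma f(u)^2$}, with $\sigma>0$ uniform for planes of bounded height. This follows by testing the equation with $\varphi^2/f(u)$. A single passage to the limit along such points then contradicts Hopf's lemma. The same argument starts the plane, moves it, and covers every value of $f_0$.

Several ideas are borrowed. Comparison on sets where the gradient is small was used for $p<2$ in \cite{Da,DP,FMS1}. There it holds because the weight is large, whereas here it comes from the positivity of $f$, through a computation in the spirit of the vector field method for Hardy inequalities \cite{Mi}. Limits of horizontal translates are a standard device (see \cite{BCN}), and we take from \cite{FMS3} their normalization and the use of the Liouville theorem of \cite{KSZ}. Like \cite{FMS3}, we need the strong maximum principle for $\partial_yu$ of Damascelli and Sciunzi \cite{DS2}. It could simply be quoted, but we include a short proof, so that the potential estimates are not used even indirectly.

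Section~\ref{pre} collects the known results that we need. Section~\ref{pf} contains Proposition~\ref{key}, a compactness lemma and the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{pre}

From now on $p>2$ and $(h_f)$ holds. The letter $C$ stands for positive constants whose value may change. We write
\[
\Sigma_\lambda=\R^{N-1}\times(0,\lambda),\qquad v_\lambda(x',y)=v(x',2\lambda-y).
\]
We first recall the interior gradient estimate \cite{Di,To} and the Harnack inequality \cite{Tr}.

\begin{theorem}\label{interior}
Let $K$ be a compact subset of a domain $\Omega$, and let $v\in C^1(\Omega)$ solve $-\Delta_pv=g$ with $|g|\le c_0|v|^{p-1}$. There are $C>0$ and $\beta\in(0,1)$, depending only on $N,p,c_0,K,\Omega$, such that
\begin{itemize}
\item[(i)] $\|\nabla v\|_{C^{0,\beta}(K)}\le C\sup_\Omega|v|$;
\item[(ii)] $\sup_Kv\le C\inf_Kv$, provided that $v\ge0$ in $\Omega$.
\end{itemize}
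\end{theorem}

Near a point where $\nabla v\neq0$, the equation $-\Delta_pv=f(v)$ is uniformly elliptic, and by Schauder theory \cite{GT} its $C^{1,\beta}$ solutions are $C^{2,\alpha'}$ for every $\alpha'<1$. Next come the boundary point lemma of \cite{V} and the Liouville theorem \cite[Theorem 3.1]{KSZ}.

\begin{theorem}\label{half}
Let $v\in C^1(\overline{\R^N_+})$ be positive in $\R^N_+$ and zero on $\partial\R^N_+$.
\begin{itemize}
\item[(i)] If $-\Delta_pv\ge0$, then $\partial_yv>0$ on $\partial\R^N_+$.
\item[(ii)] If $\Delta_pv=0$, then $v$ is a constant multiple of $y$.
\end{itemize}
\end{theorem}

Put $a(\xi)=|\xi|^{p-2}\xi$. If $v$ and $\tilde v$ are $C^1$ solutions of $-\Delta_pv=f(v)$, then $w=v-\tilde v$ solves the linear equation
\begin{equation}\label{lin}
-\operatorname{div}(A\nabla w)=bw,\qquad A=\int_0^1Da\big(t\nabla v+(1-t)\nabla\tilde v\big)\,dt,
\end{equation}
where $|b|$ is bounded by the Lipschitz constant of $f$ on an interval containing the values of $v$ and $\tilde v$. The matrix $A$ is symmetric and continuous. Since the eigenvalues of $Da(\xi)$ are $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$, we have, with $C=C(p)$,
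\begin{equation}\label{ell}
C^{-1}\omega\, I\le A\le C\omega\, I,\qquad \omega=(|\nabla v|+|\nabla\tilde v|)^{p-2}.
\end{equation}

The last result of this section is due to Damascelli and Sciunzi \cite{DS2}. A reader willing to quote it may skip the proof. We follow their scheme, with Moser's iteration \cite{Mo} applied to a logarithm. The shortcut is that the Sobolev inequality \eqref{sob} is read off directly from \eqref{hardy}. Inequalities similar to \eqref{hardy} appear, for $p<2$, in \cite[Section 3]{Le}.

\begin{theorem}\label{smp}
Let $v\in C^1(\Omega)$ be a positive solution of $-\Delta_pv=f(v)$ in a domain $\Omega$, with $\partial_yv\ge0$ and $\partial_yv\not\equiv0$. Then $\partial_yv>0$ in $\Omega$.
\end{theorem}

\begin{proof}
Let $B$ be a ball in which $\partial_yv\not\equiv0$ and whose concentric dilate $4B$ has closure in $\Omega$. By connectedness it suffices to prove that $\partial_yv>0$ in every such $B$. Set
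\[
\rho=|\nabla v|^{p-2},\qquad Q(\varphi)=\int\big(\rho|\nabla\varphi|^2+\varphi^2\big)\quad\text{for }\varphi\in C^1_c(3B).
\]
For a unit vector $\nu$ and small $h>0$, the quotient $z=(v(\cdot+h\nu)-v)/h$ solves \eqref{lin} in $3B$, with $\tilde v=v(\cdot+h\nu)$. The functions $z$, $b$, $\omega$ are bounded independently of $h$. Moreover $\omega\ge\rho$, and $\omega\to2^{p-2}\rho$ uniformly as $h\to0$. No constant below depends on $h$.

\smallskip
\emph{Step 1: a Sobolev inequality.} Testing with $z\varphi^2$ and using Young's inequality, we get
\[
\int\omega|\nabla z|^2\varphi^2\le C\int\big(\omega|\nabla\varphi|^2+\varphi^2\big).
\]
The difference quotient of $F=|\nabla v|^{(p-2)/2}\nabla v$ is bounded by $C\omega^{1/2}|\nabla z|$. Letting $h\to0$, we find $F\in W^{1,2}_{loc}(3B)$ and $\int|DF|^2\varphi^2\le CQ(\varphi)$. Since $a(\nabla v)=|F|^{1-2/p}F$ is a $C^1$ function of $F$, the chain rule gives
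\[
0<\inf_{3B}f(v)\le-\operatorname{div}a(\nabla v)\le C\rho^{1/2}|DF|\quad\text{a.e. in }3B.
\]
Hence $\rho>0$ a.e. and
\begin{equation}\label{hardy}
\int\frac{\varphi^2}{\rho}\le CQ(\varphi).
\end{equation}
In particular $1/\rho\in L^1(2B)$. With $\kappa=N/(N-1)$, the Sobolev inequality in $W^{1,1}$ yields
\begin{equation}\label{sob}
\|\varphi^2\|_{L^\kappa}\le C\int|\varphi||\nabla\varphi|\le C\int\Big(\frac{\varphi^2}{\rho}+\rho|\nabla\varphi|^2\Big)\le CQ(\varphi).
\end{equation}

\emph{Step 2: iteration.} Take $\nu=e_N$, so that $z\ge0$. Put $\ell=\log\frac{M}{z+h}$, with $M$ independent of $h$ and so large that $\ell\ge1$. For $k\ge0$ and $\eta\in C^1_c(3B)$, the test function $\eta^2\ell^k/(z+h)$ gives
\[
\int(\ell^k+k\ell^{k-1})\,\eta^2A\nabla\ell\cdot\nabla\ell
=-2\int\eta\,\ell^kA\nabla\ell\cdot\nabla\eta-\int\frac{bz}{z+h}\,\eta^2\ell^k .
\]
We drop the term $k\ell^{k-1}$ and use Young's inequality to obtain, with $C$ independent of $k$,
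\begin{equation}\label{cacc}
\int\rho\,\eta^2\ell^k|\nabla\ell|^2\le C\int(\eta^2+|\nabla\eta|^2)\,\ell^k.
\end{equation}
For $k=0$ this gives $\int_{2B}|\nabla\ell|\le\int_{2B}(\rho^{-1}+\rho|\nabla\ell|^2)\le C$. Since $z\to\partial_yv$ uniformly, $\ell\le C$ on some fixed ball inside $B$. So $\|\ell\|_{L^1(2B)}\le C$ by the ordinary Poincar\'e inequality.

For $k\ge1$, we apply \eqref{sob} to $\varphi=\eta\ell^{k/2}$. By \eqref{cacc} and $\ell^{k-2}\le\ell^k$,
\[
\|\eta^2\ell^k\|_{L^\kappa}\le Ck^2\int(\eta^2+|\nabla\eta|^2)\,\ell^k.
\]
With $k=\kappa^j$, $B_j=(1+2^{-j})B$ and the usual cut-off functions, this becomes
\[
\|\ell\|_{L^{\kappa^{j+1}}(B_{j+1})}\le C^{(j+1)\kappa^{-j}}\|\ell\|_{L^{\kappa^j}(B_j)},\qquad j\ge0.
\]
As $\sum_j(j+1)\kappa^{-j}<\infty$, we conclude that $\sup_B\ell\le C\|\ell\|_{L^1(2B)}\le C$. Thus $z+h\ge Me^{-C}$ in $B$, and we let $h\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

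Throughout this section $u$ is as in Theorem~\ref{main}. In particular, $u$ and $\nabla u$ are bounded in every strip $\Sigma_\lambda$. We shall prove that all the sets
\[
E_\mu=\{x\in\Sigma_\mu:\ u(x)>u_\mu(x)\},\qquad\mu>0,
\]
are empty. The main point is that a nonempty $E_\mu$ cannot consist only of almost critical points.

\begin{proposition}\label{key}
For every $\Lambda>0$ there is $\sigma>0$ with the following property. If $0<\mu\le\Lambda$ and $E_\mu\ne\emptyset$, then $|\nabla u|^p>\sigma f(u)^2$ at some point of $E_\mu$.
\end{proposition}

\begin{proof}
Let $L$ be the Lipschitz constant of $f$ on $[0,\sup_{\Sigma_{2\Lambda}}u]$. In $\Sigma_\mu$, over which all integrals are taken, set
\[
w=(u-u_\mu)^+,\qquad\eta=e^{-|x'|},\qquad\varphi=\eta w,\qquad g_\varepsilon=f(u)+\varepsilon\quad(\varepsilon>0).
\]
The function $w$ is bounded, Lipschitz and zero on $\partial\Sigma_\mu$. Hence $\eta^2w$ and $\varphi^2/g_\varepsilon$ belong to $W^{1,1}_0(\Sigma_\mu)$. They are admissible test functions, because $u$, $u_\mu$ and their gradients are bounded in $\Sigma_\mu$.

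We first test the equation \eqref{lin} for $u-u_\mu$ with $\eta^2w$, and get
\[
\int A\nabla\varphi\cdot\nabla\varphi=\int w^2\big(b\eta^2+A\nabla\eta\cdot\nabla\eta\big).
\]
By \eqref{ell} and $|\nabla\eta|=\eta$, there is $C_0$, independent of $\mu\le\Lambda$, such that
\begin{equation}\label{energy}
\int|\nabla u|^{p-2}|\nabla\varphi|^2\le C_0\int\varphi^2.
\end{equation}

Fix $\sigma>0$ with $2\sqrt{\sigma C_0}+L\sigma\le\frac12$, and suppose that $|\nabla u|^p\le\sigma f(u)^2$ on all of $E_\mu=\{\varphi>0\}$. We now test $-\Delta_pu=f(u)$ with $\varphi^2/g_\varepsilon$. Using $|\nabla g_\varepsilon|\le L|\nabla u|$, the Cauchy--Schwarz inequality and \eqref{energy}, we obtain
\begin{align*}
\int\frac{f(u)}{g_\varepsilon}\,\varphi^2
&\le2\int\frac{|\nabla u|^{p/2}}{g_\varepsilon}\,\varphi\;|\nabla u|^{\frac{p-2}2}|\nabla\varphi|+L\int\frac{|\nabla u|^p}{g_\varepsilon^2}\,\varphi^2\\
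&\le\big(2\sqrt{\sigma C_0}+L\sigma\big)\int\varphi^2\le\frac12\int\varphi^2.
\end{align*}
Since $f(u)>0$, the left-hand side tends to $\int\varphi^2<\infty$ as $\varepsilon\to0$. Therefore $\varphi\equiv0$, that is, $E_\mu=\emptyset$.
\end{proof}

The points provided by Proposition~\ref{key} may escape to infinity, so we need the limits of the horizontal translates of $u$.

\begin{lemma}\label{compact}
Let $(x_n')$ be a sequence in $\R^{N-1}$ and $u^n(x',y)=u(x'+x_n',y)$. Along a subsequence, one of the following holds, with convergence in $C^1_{loc}(\overline{\R^N_+})$:
\begin{itemize}
\item[(a)] $u^n$ converges to a solution $v$ of \eqref{P};
\item[(b)] $u^n/u^n(0,1)$ converges to $v(x',y)=y$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $f$ as an odd function, and $u$ as an odd function of $y$. Then $u\in C^1(\R^N)$ solves the equation in $\R^N$. By $(h_f)$, in each slab $\{|y|<R\}$ we have $|f(u)|\le C_R|u|^{p-1}$. So Theorem~\ref{interior} applies to all positive multiples of horizontal translates of $u$, with uniform constants. We claim that
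\begin{equation}\label{carleson}
u(x',y)\le Cu(x',1)\quad\text{in }\Sigma_2.
\end{equation}
For $\varepsilon>0$ let
\[
q(x',y)=\frac{u(x',y)}{u(x',1)+\varepsilon},\qquad S=\sup_{\Sigma_2}q<\infty.
\]
By Harnack's inequality, $u(\xi',1)\le Cu(x',1)$ whenever $|\xi'-x'|\le2$. Hence $|u|\le CS\,(u(x',1)+\varepsilon)$ in the ball of radius $2$ centred at $(x',0)$. The gradient estimate and $u(x',0)=0$ then give $q(x',y)\le C_1Sy$ for $0<y\le1$, where we may assume $C_1\ge1$. Thus $q\le S/2$ for $y\le1/(2C_1)$. For $1/(2C_1)\le y\le2$, Harnack's inequality gives $q\le C_2$. It follows that $S\le C_2$. Neither $C_1$ nor $C_2$ depends on $\varepsilon$, and \eqref{carleson} is proved.

Let $m_n=u^n(0,1)$; we may assume that $m_n\to m\in[0,\infty)$. By \eqref{carleson} and Harnack's inequality, the functions $u^n/m_n$ are locally uniformly bounded in $\R^N$. By Theorem~\ref{interior}(i), a subsequence converges in $C^1_{loc}(\R^N)$ to some $U$. We have $U(0,1)=1$ and $U=0$ on $\{y=0\}$, and $U>0$ in $\R^N_+$ by Harnack's inequality.

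If $m>0$, then (a) holds with $v=mU$. If $m=0$, then $-\Delta_pU=f_0U^{p-1}$ in $\R^N_+$ by $(h_f)$. For $0\le\psi\in C^1_c(\R^N_+)$, the test function $\psi^p/U^{p-1}$ and Young's inequality give
\[
f_0\int\psi^p\le\int\bigg[p\Big(\frac{\psi|\nabla U|}{U}\Big)^{p-1}|\nabla\psi|-(p-1)\Big(\frac{\psi|\nabla U|}{U}\Big)^p\bigg]\le\int|\nabla\psi|^p.
\]
Replacing $\psi$ by $\psi(\cdot/R)$ and letting $R\to\infty$, we see that $f_0=0$. So $U=y$ by Theorem~\ref{half}(ii), and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some $E_\mu$ is nonempty, and let
\[
\lambda=\inf\{\mu>0:\ E_\mu\ne\emptyset\}\in[0,\infty).
\]
Choose $\mu_n\to\lambda$ with $\mu_n\le\lambda+1$ and $E_{\mu_n}\ne\emptyset$. Proposition~\ref{key} gives $\sigma>0$ and points $P_n=(x_n',y_n)\in E_{\mu_n}$ such that
\begin{equation}\label{noncrit}
|\nabla u(P_n)|^p>\sigma f(u(P_n))^2.
\end{equation}
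Along a subsequence, $y_n\to\bar y\in[0,\lambda]$ and Lemma~\ref{compact} provides a limit $v$. Put $P=(0,\bar y)$. We have $u^n(0,y_n)>u^n(0,2\mu_n-y_n)$, and so $\partial_yu^n(0,t_n)<0$ for some $t_n\in(y_n,2\mu_n-y_n)$. In the limit,
\begin{equation}\label{alt}
\text{either}\quad\bar y<\lambda\ \text{ and }\ v(P)\ge v_\lambda(P),\qquad\text{or}\quad\bar y=\lambda\ \text{ and }\ \partial_yv(P)\le0.
\end{equation}
The function $v=y$ satisfies neither alternative, so we are in case (a) of the lemma. Moreover $\lambda>0$, since otherwise \eqref{alt} would contradict Theorem~\ref{half}(i).

By the definition of $\lambda$, we have $v\le v_\mu$ in $\Sigma_\mu$ for all $0<\mu<\lambda$. Hence
\[
\partial_yv\ge0\quad\text{and}\quad w:=v_\lambda-v\ge0\qquad\text{in }\overline{\Sigma_\lambda}.
\]
Theorems~\ref{half}(i) and \ref{smp} give $\partial_yv>0$ in $\Sigma_\lambda$. By \eqref{ell}, the equation \eqref{lin} for $w$ is therefore locally uniformly elliptic in $\Sigma_\lambda$. As $w>0$ on $\{y=0\}$, the linear Harnack inequality \cite[Theorem 8.20]{GT} shows that $w>0$ for $0\le y<\lambda$. This rules out the first alternative in \eqref{alt}, and thus
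\[
P=(0,\lambda),\qquad\partial_yv(P)=0.
\]

Passing to the limit in \eqref{noncrit}, we find $|\nabla v(P)|^p\ge\sigma f(v(P))^2>0$. Consequently $\nabla v_\lambda(P)=\nabla v(P)\ne0$. Near $P$, the functions $v$ and $v_\lambda$ are then $C^2$, and the matrix $A$ in \eqref{lin} is $C^1$ and positive definite. Since $w>0$ in $\Sigma_\lambda$ and $w(P)=0$, the classical Hopf lemma \cite[Lemma 3.4]{GT} applies regardless of the sign of $b$, and gives
\[
0>\partial_yw(P)=-2\,\partial_yv(P)=0,
\]
a contradiction.

Thus $u\le u_\mu$ in $\Sigma_\mu$ for every $\mu>0$, and $\partial_yu\ge0$. By Theorems~\ref{half}(i) and \ref{smp}, $\partial_yu>0$ in $\overline{\R^N_+}$. Finally, the odd extension of $u$ solves the equation in $\R^N$, with a locally Lipschitz nonlinearity, and has no critical points. It therefore belongs to $C^{2,\alpha'}_{loc}(\R^N)$ for every $\alpha'<1$.
\end{proof}

\begin{remark}
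The hypothesis $|\nabla u|\in L^\infty(\R^N_+)$ served only to bound $u$ and $\nabla u$ in strips. The bound on $\nabla u$ follows from the one on $u$, by Theorem~\ref{interior}(i) applied to the odd extension. So the proof covers every solution that is bounded in each strip $\Sigma_\lambda$.
\end{remark}

\end{document}
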